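\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\vps}{\varepsilon}
\newcommand{\vho}{\varrho}
\newcommand{\vth}{\vartheta}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Uniform shear flow for arbitrary data]{Uniform shear flow with hard potentials for arbitrary data and arbitrary shear rate}
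\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of solutions to the spatially homogeneous Boltzmann equation with a trace-free deformation force, for cutoff hard potentials $0<\ga\le1$. The strength $\al>0$ of the force is arbitrary, and the initial datum is any probability measure of finite energy other than a Dirac mass. Unless the deformation is a rigid rotation, the temperature satisfies $\theta(t)\sim(\ga\vho_0\al^2t)^{2/\ga}$, and the rescaled solution follows the Hilbert expansion around the Maxwellian to all orders. For the same data we also prove the temperature laws predicted by James, Nota and Vel\'azquez for every homoenergetic flow whose velocity gradient does not decay. The earlier theorems of Duan and Liu and of Kepka require data close to a Maxwellian, together with weak shear or high initial temperature.
\end{abstract}

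\maketitle

\section{Introduction}

\subsection{Problem}
Let $\al>0$ and let $A$ be a real $3\times3$ matrix with $\tr A=0$. We study the Cauchy problem
\begin{equation}\label{F-eq}
\pa_tF-\al\na_v\cdot(AvF)=Q(F,F),\qquad F(0)=F_0,\qquad v\in\R^3 .
\end{equation}
When $A^2=0$, the function $F(t,v-\al Ax)$ solves the full Boltzmann equation and describes uniform shear flow. The collision operator acts on measures by $Q(f,g)=Q^+(f,g)-\nu_fg$, where $\nu_f=|\cdot|^\ga*f$ and
\[
\int\varphi\,dQ^+(f,g)=\iiint|u|^\ga b\Big(\frac{u}{|u|}\cdot\si\Big)\varphi(v')\,d\si\,f(dv_*)\,g(dv).
\]
Here $u=v-v_*$, $\si\in\S^2$, $v'=\frac12(v+v_*+|u|\si)$ and $v_*'=v+v_*-v'$. We assume
\begin{equation}\label{ker}
0<\ga\le1,\qquad 0\le b\in L^\infty(-1,1),\qquad b\text{ is even},\qquad\int_{\S^2}b\,d\si=1 .
\end{equation}
Boundedness of $b$ is Grad's cutoff condition, which reads $0\le B_0\le C|\cos\theta|$ in the parametrization of \cite{DL}. The last two conditions do not restrict a nonzero kernel: replacing $b$ by its even part leaves $Q(F,F)$ unchanged, and the normalization fixes the unit of time. Since $b$ is even, $Q^+$ is symmetric.

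We shall also need the equation
\begin{equation}\label{M-eq}
\pa_tF-\na_v\cdot(M(t)vF)=Q(F,F)
\end{equation}
with a continuous matrix function $M$. A \emph{solution} is a weakly continuous family of probability measures which satisfies the equation in distributions, whose energy $\int|v|^2dF$ is finite and continuous for $t\ge0$, and whose moments of all orders are locally bounded for $t>0$. The mean velocity solves a linear ODE and can be removed by a translation, so we always take it to be zero.

The force in \eqref{F-eq} does work on the gas, and for $\ga>0$ a hotter gas collides more often. One therefore expects collisions to dominate eventually. The question is whether every solution reaches this regime.

\subsection{Normal solution}
Define the temperature, the thermal speed and the effective shear rate by
\[
\theta(t)=\frac13\int|v|^2\,dF(t),\qquad\beta=\sqrt\theta,\qquad\vps=\al\beta^{-\ga}.
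\]
Let $G(t,\xi)=\beta^3F(t,\beta\xi)$ be the image of $F(t)$ under $v\mapsto v/\beta$. It has mass one, mean zero and temperature one. The energy balance gives $\beta'/\beta=-\al a$, where $a=\frac13\int\xi\cdot A\xi\,dG$ and $|a|\le|A|$. In the time variable $\tau=\int_0^t\beta^\ga ds$ we obtain
\begin{equation}\label{G-eq}
\pa_\tau G-\na_\xi\cdot(M\xi G)=Q(G,G),\qquad M=\vps(A-aI),\qquad\frac{d}{d\tau}\frac1\vps=-\ga a .
\end{equation}
These formulas remain valid if $A$ depends on time and has nonzero trace.

\subsection{Expansion}
Let $\mu=(2\pi)^{-3/2}e^{-|\xi|^2/2}$ and $\CL h=-Q(h,\mu)-Q(\mu,h)$. Let $\FP$ be the projection onto ${\rm span}\{\mu,\xi\mu,|\xi|^2\mu\}$ that preserves mass, momentum and energy. We insert the series $G=\sum\vps^jf_j$ with $f_0=\mu$ into \eqref{G-eq}. This gives, for $j\ge1$,
\begin{equation}\label{rec}
\CL f_j=\sum_{i=1}^{j-1}Q(f_i,f_{j-i})+\na\cdot(A\xi f_{j-1})+\sum_{i=0}^{j-2}\vho_{j-2-i}\big\{\na\cdot(\xi f_i)+\ga if_i\big\},\qquad\FP f_j=0,
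\end{equation}
where $\vho_j=-\frac13\int\xi\cdot A\xi\,f_{j+1}\,d\xi$. The right side has zero mass and momentum. Its energy is $-2\tr A=0$ for $j=1$ and $6\vho_{j-2}-6\vho_{j-2}=0$ for $j\ge2$. By Lemma \ref{lin-lem}, the recursion defines Schwartz functions $f_j$, which do not depend on $\al$. In particular,
\[
f_1[A]=-\CL^{-1}(\xi\cdot A\xi\,\mu),\qquad\vho_0[A]=\frac13\int\xi\cdot A\xi\;\CL^{-1}(\xi\cdot A\xi\,\mu)\,d\xi,
\]
and $\vho_0>0$ if $A+A^T\ne0$. We put
\[
G^{(n)}=\mu+\vps f_1+\dots+\vps^nf_n .
\]
The terms $\vps f_1$ and $\vps^2f_2$ are the corrections $\al\sqrt\mu G_1$ and $\al^2\sqrt\mu G_2$ of \cite{DL}.

\subsection{Main results}
With $\jb v=(1+|v|^2)^{1/2}$, we use the norms
\[
\|f\|_k=\int\jb v^k\,d|f|,\qquad\|f\|_{N,k}=\sum_{|\vth|\le N}\|\pa^\vth f\|_k,\qquad|f|_{N,k}=\sum_{|\vth|\le N}\|\jb v^k\pa^\vth f\|_{L^\infty}.
\]

\begin{theorem}\label{mth}
Assume \eqref{ker}. Let $\al>0$, $\tr A=0$ and $A+A^T\ne0$. Let $F_0$ be a probability measure with mean zero and $0<\theta(0)<\infty$. Then \eqref{F-eq} has a unique global solution, and the following hold for all integers $n\ge1$ and $k\ge0$.
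\begin{enumerate}
\item[(i)] As $t\to\infty$, $\frac{d}{dt}\beta^\ga=\ga\al^2\sum_{j=0}^{n-1}\vho_j\vps^j+O(t^{-n})$. In particular, for some $c_*\in\R$,
\begin{equation}\label{temp}
\theta^{\ga/2}(t)=\ga\vho_0\al^2t+\frac{\al\vho_1}{\vho_0}\log t+c_*+O\Big(\frac{\log t}{t}\Big).
\end{equation}
\item[(ii)] $\|G(t)-G^{(n)}(t)\|_k\le Ct^{-n-1}$ for $t\ge1$.
\item[(iii)] If $|F_0|_{N,8}<\infty$ for some $N\ge1$, then $|G(t)-G^{(n)}(t)|_{N,k}\le Ct^{-n-1}$ for $t\ge1$.
\item[(iv)] There are $\al_0,\la,C>0$, depending only on $b,\ga,A,n,k$, such that for $\al\le\al_0$, $\theta(0)=1$ and $t\ge2$,
\[
|\beta^\ga(t)-1-\ga\vho_0\al^2t|\le C\al\log(2+\al^2t),\qquad\|G(t)-G^{(n)}(t)\|_k\le C(\vps^{n+1}+e^{-\la t}).
\]
\end{enumerate}
\end{theorem}

Both nondegeneracy assumptions are necessary: a Dirac mass is stationary, and $\theta$ is constant if $A+A^T=0$. For simple shear the logarithm in \eqref{temp} is absent. Indeed, $\vho_1$ is cubic in $A$ and invariant under orthogonal conjugation, and a reflection conjugates $A$ to $-A$. The constants in (i)--(iii) depend on $\al$ and $F_0$, and our proof does not make them explicit.

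The second result concerns general homoenergetic flows. Suppose that $\det(I+tL_0)>0$ for $t\ge0$, and set $L(t)=L_0(I+tL_0)^{-1}$ and $\rho(t)=1/\det(I+tL_0)$. Then $\rho(t)F(t,v-L(t)x)$ solves the full Boltzmann equation if
\begin{equation}\label{L-eq}
\pa_tF-\na_v\cdot(L(t)vF)=\rho(t)Q(F,F).
\end{equation}
The matrix $L(t)$ fails to tend to zero exactly when $L_0$ has a nontrivial Jordan block for the eigenvalue $0$. There are three such cases, each with a nilpotent matrix $L_\infty$ of rank one.
\begin{enumerate}
\item[(a)] \emph{Simple shear:} $L(t)=L_0=L_\infty$ and $\rho=1$.
\item[(b)] \emph{Simple shear with decaying planar dilatation:} $L(t)=L_\infty+\la_*\rho(t)\Pi$ and $\rho=(1+\la_*t)^{-1}$, where $\la_*>0$ and $\Pi$ is a rank one projection with $\Pi L_\infty=L_\infty\Pi=0$.
\item[(c)] \emph{Combined orthogonal shear:} $L_0^3=0$, $L_\infty=-L_0^2$, $L(t)=L_0+tL_\infty$ and $\rho=1$.
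\end{enumerate}
Put $p=0$ in cases (a), (b) and $p=1$ in case (c). We write $L^\circ=L-\frac13(\tr L)I$.

\begin{theorem}\label{hth}
Assume \eqref{ker}, and let $F_0$ be as in Theorem \ref{mth}. In each of the cases {\rm(a)--(c)}, equation \eqref{L-eq} has a unique global solution with datum $F_0$. With $\vho_0=\vho_0[L_\infty]$, its temperature satisfies, as $t\to\infty$,
\[
{\rm(a)}\ \ \frac{\theta^{\ga/2}}{t}\to\ga\vho_0,\qquad{\rm(b)}\ \ \frac{\theta^{\ga/2}}{t^2}\to\frac{3\ga\la_*\vho_0}{6+\ga},\qquad{\rm(c)}\ \ \frac{\theta^{\ga/2}}{t^3}\to\frac{\ga\vho_0}{3}.
\]
Moreover, $\|G(t)-\mu-(\rho\beta^\ga)^{-1}f_1[L^\circ(t)]\|_k\le Ct^{-2-2p}$ for $t\ge1$ and every $k\ge0$.
\end{theorem}

\subsection{Literature}
Homoenergetic solutions go back to Galkin \cite{Ga} and Truesdell \cite{Tr}. Their existence was proved by Cercignani \cite{Ce}, and \cite{GS} gives a physical account. James, Nota and Vel\'azquez classified these flows in \cite{JNV1}. In \cite{JNV2} they formally derived the Hilbert expansion and the temperature laws of Theorem \ref{hth}. For Maxwell molecules and small deformations, the limit is a non-Maxwellian self-similar profile \cite{JNV1,BNV,DL21}. See also \cite{MT} for anisotropic rescalings and \cite{LPZ,NV} for recent work on soft potentials.

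The two results closest to ours are perturbative. Duan and Liu \cite{DL} treat \eqref{F-eq} for small $\al$ and for data within $O(\al^m)$, $2<m<3$, of $\mu+\al f_1+\al^2f_2$ in a norm $|\cdot|_{N,k}$. They obtain the leading term of \eqref{temp}, and the expansion with $n=2$ up to an error $O(\al^m(1+\ga\vho_0\al^2t)^{-2})$, uniformly in $\al$. They leave the higher orders open. Kepka \cite{Ke} proves the first order expansion and the temperature laws in cases (a)--(c), for data close to a Maxwellian of high temperature. He also covers non-cutoff kernels, which we do not. Both works thus assume that $\vps(0)$ and $G(0)-\mu$ are small. Theorems \ref{mth} and \ref{hth} remove these two assumptions, and to our knowledge they are the first such results for large data.

Several of our tools come from the theory without deformation. Moment production and the uniqueness argument follow \cite{MW,LM1}. The use of integrals over planes is due to Carleman \cite{Car}. Decompositions by the number of collisions were used for rough data in \cite{Ab,MW,LM2}. The linear estimate adapts the decomposition of Caflisch \cite{Caf}, as used in \cite{DL}, and the splitting method of \cite{GMM}.

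\subsection{Strategies and ideas of the proof}
The main step is to show that the temperature is unbounded. A trace-free force preserves volume and hence entropy. If $\theta$ stayed bounded, the total entropy production would be finite and the stress tensor would become isotropic on average. This is incompatible with a force that keeps creating anisotropy.

This argument needs repair for our data, whose entropy may be infinite at all times. The gas might also cool until collisions stop. We exclude the second possibility by observing that a collision deposits little mass in any thin slab, which bounds the collision rate from below. For the first difficulty we truncate the entropy at a height that grows with the number of collisions. The resulting error comes essentially from particles that have collided at most once, and it is summable.

Once $\vps$ is small at some time, the same entropy estimate brings $G$ close to $\mu$. A linear estimate then keeps it there and shows that $\vps\to0$. For the flows (b) and (c), the collision rate must in addition overcome an effective cooling. There we use that shear stretches relative velocities between collisions.

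\subsection{Notations}
The letters $C$ and $c,\la$ denote large and small positive constants. We write $|M|$ for the operator norm of a matrix, $|E|$ for Lebesgue measure, and $\Phi_\#f$ for the image of a measure. Absolutely continuous measures are identified with their densities. For a function $g\ge0$ we set
\[
D(g)=\iiint|u|^\ga b\,\big(\sqrt{gg_*}-\sqrt{g'g_*'}\big)^2\,d\si\,dv_*\,dv .
\]

\subsection{Organization of the paper}
Section \ref{sec-gain} contains the estimates for the gain term, and Section \ref{sec-ex} proves global existence. In Section \ref{sec-heat} we show that the temperature is unbounded. The two theorems are proved in Section \ref{sec-lt}. The appendix, Section \ref{sec-app}, collects the basic estimates for $Q$ and $\CL$.

\section{Estimates for the gain term}\label{sec-gain}

A \emph{slab of width $r$} is a set $\{v:|e\cdot v-c|\le r\}$ with $|e|=1$ and $c\in\R$. Let $Q^+_\de$ be the part of $Q^+$ in which $|u|\ge\de$.

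\begin{proposition}\label{gain-pro}
Let $F$ be a probability measure of finite energy, and let $f$ be a signed measure.
\begin{enumerate}
\item[(i)] If $\Sigma$ is a slab of width $r$, then $Q^+(F,F)(\Sigma)\le Cr^\ga$ and $Q^+_\de(F,F)(\Sigma)\le C\de^{\ga-1}r$.
\item[(ii)] Let $m\ge0$ give mass at most $\La r$ to every slab of width $r$, for all $r>0$. Then
\[
Q^+(|f|,m)\le C\La\,|\cdot|^{\ga-2}*|f|,\qquad Q^+(F,m)(E)\le C\La|E|^{(1+\ga)/3}.
\]
\item[(iii)] For $k\ge0$,
\begin{equation}\label{carl}
\jb v^k|Q^+(f,g)|\le C\|g\|_{1,k}\;|\cdot|^{\ga-2}*(\jb\cdot^k|f|).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For fixed $v,v_*$, the point $v'$ runs over a sphere of diameter $|u|$. Hence $\{\si:v'\in\Sigma\}$ has area at most $C\min\{1,r/|u|\}$. Since $b$ is bounded and $\ga\le1$, this gives (i).

For (ii), write $v'=v_*+(u\cdot\om)\om$, so that $d\si=4|u|^{-1}|u\cdot\om|\,d\om$ on a hemisphere. Note that $|u|^{\ga-1}|u\cdot\om|\le|u\cdot\om|^\ga$, and that the distribution of $u\cdot\om$ under $m(dv)$ has density at most $\La$. Thus, for fixed $v_*$,
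\[
\iint|u|^\ga b\,\mathbf 1_E(v')\,d\si\,m(dv)\le C\La\int_{\S^2}\int_\R|s|^\ga\mathbf 1_E(v_*+s\om)\,ds\,d\om=2C\La\int_E|x-v_*|^{\ga-2}dx .
\]
The last integral is at most $C|E|^{(1+\ga)/3}$, and (ii) follows.

For (iii), use $\jb{v'}\le\jb v\jb{v_*}$ and apply (ii) to $m=\jb v^k|g|$. The one-dimensional marginals of $m$ are bounded by $\|\na m\|_0\le C\|g\|_{1,k}$.
\end{proof}

\section{Global existence}\label{sec-ex}

Let $\Phi_{t,s}$ be the linear flow of $\dot v=-M(t)v$ from time $s$ to time $t$. Every solution of \eqref{M-eq} satisfies Duhamel's formula
\begin{equation}\label{duh}
F(t)=S_{t,s}F(s)+\int_s^tS_{t,s'}Q^+(F,F)(s')\,ds',\qquad S_{t,s}f=(\Phi_{t,s})_\#\big(e^{-\int_s^t\nu_F(s',\Phi_{s',s}v)ds'}f\big).
\end{equation}
Time integrals of measures are understood setwise. The same formula holds for a signed measure $h$ that solves $\pa_th-\na\cdot(Mvh)+\tilde\nu h=S$, where $\tilde\nu$ is continuous and $0\le\tilde\nu\le C\jb v^\ga$. Take absolute values in it on short time intervals and integrate against the transported weight. If $\|h\|_{k+\ga}$ is locally bounded, this gives, in integrated form,
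\begin{equation}\label{kato}
\frac{d}{dt}\|h\|_k+\|\tilde\nu h\|_k\le k|M|\,\|h\|_k+\|S\|_k .
\end{equation}

\begin{proposition}\label{ex-pro}
For every probability measure $F_0$ of finite energy, \eqref{M-eq} has a unique global solution. If $|M|+\|F\|_2\le\La$ on $[0,T]$ and $k>2$, then on this interval
\begin{equation}\label{mom}
\|F(t)\|_k\le C\big(1+\min\{\|F_0\|_k,\,t^{-(k-2)/\ga}\}\big),
\end{equation}
where $C$ depends only on $b,\ga,k,\La$. If $F_0$ is not a Dirac mass, neither is any $F(t)$.
\end{proposition}

\begin{proof}
\underline{\it Step 1. Moments.} The energy balance gives $\|F(t)\|_2\le\exp(2\int_0^t|M|)\|F_0\|_2$. By \eqref{pov2} and H\"older's inequality, $X=\|F\|_k$ satisfies $X'\le-cX^{1+\ga/(k-2)}+CX$. This proves the bound $C(1+t^{-(k-2)/\ga})$. It also proves the other bound in \eqref{mom} for the solutions constructed next, hence for all solutions by Step 3. The last assertion follows from $F(t)\ge S_{t,0}F_0$.

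\smallskip\noindent
\underline{\it Step 2. Existence.} Let $F_0$ have compact support, and replace $|u|^\ga$ by $\min\{|u|^\ga,j\}$. Picard iteration in total variation then gives a global nonnegative solution. The proof of \eqref{pov2}, with the negative term dropped, bounds all its moments locally uniformly in time and uniformly in $j$. Solutions with such bounds are weakly equicontinuous in time, and the weak formulation passes to the limit $j\to\infty$.

For general $F_0$, approximate it in $\|\cdot\|_2$ by compactly supported data and pass to the limit using \eqref{mom}. The energy of the limit is continuous at $t=0$ by the bound in Step 1 and lower semicontinuity.

\smallskip\noindent
\underline{\it Step 3. Uniqueness.} Let $h$ be the difference and $H$ the average of two solutions with the same datum. Then $\pa_th-\na\cdot(Mvh)=Q(H,h)+Q(h,H)$. For $t\le1$ put $U(t)=\sup_{s\le t}\|h(s)\|_2$. By \eqref{bil}, $\|h(t)\|_\ga\le CtU(t)$. Continuity of the energy makes $|v|^2$ uniformly integrable as $t\to0$, so $\|h(t)\|_2\to0$. By \eqref{kato}, \eqref{pov4} and $\|H(t)\|_{2+\ga}\le C/t$,
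\[
\frac{d}{dt}\|h\|_2\le C\|h\|_2+\frac Ct\|h\|_\ga\le CU(t).
\]
Hence $U(t)\le CtU(t)$, and $h=0$ for small $t$. The argument can be restarted at any time.
\end{proof}

The next lemma is needed only for Theorem \ref{mth}(iii).

\begin{lemma}\label{reg-lem}
Let $N\ge1$ and $|F_0|_{N,8}<\infty$. Then, for every $k$, the norms $\|F(t)\|_{N,k}$ and $|F(t)|_{N,k}$ are locally bounded for $t>0$.
\end{lemma}

\begin{proof}
We work on a bounded interval $[0,T]$. The derivatives $Y=\Phi_{t,0}^T\na$ are equivalent to $\na$ there. They commute with the left side of \eqref{M-eq}, and by translation invariance they obey the Leibniz rule for $Q$. Let $h=Y^\vth F$ with $1\le|\vth|\le N$. By \eqref{kato}, \eqref{pov3} and \eqref{bil}, for $k>2$,
\[
\frac{d}{dt}\|h\|_k+c\|h\|_{k+\ga}\le C\|F\|_{k+\ga}\|h\|_k+C\|F\|_{|\vth|-1,k+\ga}\|F\|_{|\vth|-1,k}.
\]
To justify this, replace $Y$ by difference quotients, which have finite moments when $F$ does.

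Since $\|F_0\|_{N,4}<\infty$, induction on $|\vth|$ with $k=3$ bounds $\sup_t\|F\|_{N,3}$ and $\int_0^T\|F\|_{N,3+\ga}\,dt$. We then raise $k$ by $\ga$ at each step, starting from slightly later times. This bounds $\|F\|_{N,k}$ for all $k$ away from $t=0$.

Next we show by induction on $|\vth|\le N$ that $h=Y^\vth F$ is bounded on $[0,T]\times\R^3$. We have
\[
\pa_th-\na\cdot(Mvh)+\nu_Fh=2Q^+(h,F)+S,
\]
where for $\vth=0$ the right side is just $Q^+(h,F)$. The source $S$ consists of gain terms with both arguments of lower order, and of terms $\nu_{Y^{\vth'}F}Y^{\vth-\vth'}F$ with $\vth'\ne0$. By \eqref{carl} and the induction hypothesis, $|S|\le C\jb v^\ga$. On the other hand, $\nu_F\ge c\jb v^\ga$ on $[0,T]$, by \eqref{nu-low} below and $\nu_F\ge|v|^\ga-\|F\|_\ga$. So $S$ and the initial datum contribute a bounded function to Duhamel's formula.

The kernel $|\cdot|^{\ga-2}$ lies in $(L^1\cap L^{3/2})+L^\infty$, and $\|h\|_0$ and $\|F\|_{1,0}$ are bounded. By \eqref{carl} and Young's inequality, three applications of Duhamel's formula bound $h$ successively in $L^{3/2}+L^\infty$, in $L^3+L^\infty$ and in $L^\infty$.

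Finally, use Duhamel's formula on $[t/2,t]$. The operator $S_{t,t/2}$ gains every polynomial weight. By interpolation, $\jb v^kY^\vth F$ is bounded in $L^1\cap L^3$ on this interval, so \eqref{carl} bounds the gain terms with every weight. The remaining terms of $S$ are handled by induction on $|\vth|$.
\end{proof}

\section{Unboundedness of the temperature}\label{sec-heat}

In this section $F$ is a solution of \eqref{M-eq} other than a Dirac mass. We define the collision rate and the number of collisions by
\[
R(t)=\iint|v-v_*|^\ga F(t,dv)F(t,dv_*)>0,\qquad\CN(t)=\int_0^tR(s)\,ds .
\]
Since $\ga\le1$, the triangle inequality for $|\cdot|^\ga$ gives
\begin{equation}\label{nu-low}
\nu_F(t,v)\ge\tfrac12R(t)\qquad\text{for all }v .
\end{equation}

\subsection{Lower bound for the collision rate}

\begin{lemma}\label{slab-lem}
Let $\ell(t)$ be a nonzero solution of $\ell'=M^T\ell$, and set
\[
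Z(t)=\int_0^te^{-(\CN(t)-\CN(s))/2}|\ell(s)|^{-\ga}\,ds .
\]
There is $c_0>0$ such that, for all $t\ge1$,
\begin{equation}\label{pairs}
(F(t)\otimes F(t))\big\{|\ell(t)\cdot(v-v_*)|^\ga>c_0/Z(t)\big\}\ge c_0 .
\end{equation}
In particular, $R(t)\ge c_0^2|\ell(t)|^{-\ga}/Z(t)$.
\end{lemma}

\begin{proof}
The quantity $\ell\cdot v$ is constant along the flow. So the preimage of $\Sigma=\{|\ell(t)\cdot(v-v_*)|\le r\}$ under $\Phi_{t,s}$, for fixed $v_*$, is a slab of width $r/|\ell(s)|$. By \eqref{duh}, \eqref{nu-low} and Proposition \ref{gain-pro}(i),
\[
F(t)(\Sigma)\le e^{-\CN(1)/2}+Cr^\ga Z(t).
\]
Take $r^\ga=c_0/Z(t)$, with $c_0$ so small that the right side is at most $1-c_0$. Then integrate in $v_*$.
\end{proof}

\subsection{Entropy estimates}
The following substitute for the $H$-theorem needs no regularity of the data.

\begin{proposition}\label{ent-pro}
Let $T\le\infty$ and $\La\ge1$. Suppose that, for $0\le s,s'\le t<T$,
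\begin{equation}\label{ent-as}
\|F(t)\|_3\le\La,\qquad\int_0^t|\tr M|\le\La,\qquad1+t+|\Phi_{s,s'}|\le W(t):=\La e^{\La\CN(t)} .
\end{equation}
Then there are functions $0\le g(t)\le F(t)$, $0\le t<T$, such that
\begin{equation}\label{ent-es}
\|F(t)-g(t)\|_0\le Ce^{-\CN(t)/4},\qquad\int g(t)\log g(t)\,dv\le C,\qquad\int_0^TD(g(t))\,dt\le C .
\end{equation}
The constant $C$ depends only on $b,\ga,\La$.
\end{proposition}

\begin{proof}
\underline{\it Step 1. Particles with at most one collision.} By \eqref{duh}, $F=F^0+F^1+F^2$, where
\[
F^0(t)=S_{t,0}F_0,\qquad F^1(t)=\int_0^tS_{t,s}Q^+(F,F^0)\,ds,\qquad F^2(t)=\int_0^tS_{t,s}Q^+(F,F-F^0)\,ds .
\]
All three measures are nonnegative. Put $y=2\|F^0\|_0+\|F^1\|_0$. The mass of $Q^+(F,F^0)$ is $\int\nu_F\,dF^0$, so \eqref{nu-low} gives
\begin{equation}\label{count}
y'=-\int\nu_F\,d(F^0+F^1)\le-\tfrac14Ry,\qquad y(t)\le2e^{-\CN(t)/4}.
\end{equation}

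\smallskip\noindent
\underline{\it Step 2. Particles with at least two collisions.} Fix $s\le t$ and $\de\in(0,1]$, and write $W=W(t)$. Split $F(s)-F^0(s)=m+m'$, where
\[
m=\int_0^sS_{s,s'}Q^+_\de(F,F)\,ds' .
\]
By Proposition \ref{gain-pro}(i) and \eqref{ent-as}, $m$ gives mass at most $CW^2\de^{\ga-1}r$ to a slab of width $r$. Also $0\le m'\le F(s)$ and $\|m'\|_0\le W\de^\ga$. By the Cauchy--Schwarz inequality, $\|Q^+(F,m')\|_0\le C(W\de^\ga)^{1/2}$. Since $|\Phi_{s,t}E|\le e^\La|E|$, Proposition \ref{gain-pro}(ii) yields
\[
F^2(t)(E)\le CW^3\big(\de^{\ga-1}|E|^{(1+\ga)/3}+\de^{\ga/2}\big).
\]
Thus $F^2$ is absolutely continuous, and the choice $\de=|E|^{1/3}$ gives $F^2(t)(E)\le CW^3|E|^{\ga/6}$ for $|E|\le1$. For $K\ge1$ the set $\{F^2>K\}$ has measure at most $1/K$. Hence
\begin{equation}\label{high}
\|(F^2(t)-K)_+\|_0\le CW^3K^{-\ga/6}.
\end{equation}

\smallskip\noindent
\underline{\it Step 3. The truncated entropy.} Let $f$ be the density of the absolutely continuous part of $F$. For $K\ge1$ set $g_K=\min\{f,K\}$ and $\zeta_K=F-g_K$. Then
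\begin{equation}\label{zeta}
\zeta_K\le F^0+F^1+(F^2-K)_+ .
\end{equation}
Define
\[
H_K=\int g_K\log g_K\,dv+(1+\log K)\|\zeta_K\|_0=1+\log K+\int\Psi(f)\,dv,
\]
where $\Psi(x)=\int_0^x\log(\min\{z,K\}/K)\,dz$ is nonincreasing. The energy bound and differentiation in $K$ give
\begin{equation}\label{HK}
-C\le\int g_K\log g_K\,dv\le H_K\le1+\log K,\qquad\pa_KH_K=\|\zeta_K\|_0/K .
\end{equation}
We claim that, for fixed $K$ and $t_1<t_2$,
\begin{equation}\label{H-ineq}
H_K(t_2)+\frac12\int_{t_1}^{t_2}D(g_K)\,dt\le H_K(t_1)+\int_{t_1}^{t_2}\Big(|\tr M|+2\log K\int\nu_F\,d\zeta_K+CK^{-1/8}\Big)dt .
\end{equation}

Write $g=g_K$. The measure $(\Phi_{0,t})_\#F(t)$ is locally Lipschitz in $t$ for the total variation norm, and hence so is its absolutely continuous part. In particular $g$ and $Q^+(g,g)$ are continuous in $t$ with values in $L^1$. Since $Q^+(F,F)\ge Q^+(g,g)$, formula \eqref{duh} gives, as $s\downarrow0$,
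\[
f(t+s)\ge(\Phi_{t+s,t})_\#\big[f(t)+s\{Q^+(g,g)-\nu_Ff\}(t)+o(s)\big],
\]
where $o(s)$ is measured in $L^1$.

Let $\Psi_j(0)=0$ and $\Psi_j'=\max\{\Psi',-j\}$. This function is nonincreasing, $C^1$ and Lipschitz, and $0\le x\Psi_j'(x)-\Psi_j(x)\le x$. So $t\mapsto\int\Psi_j(f)\,dv$ is locally Lipschitz, and its upper right derivative is at most
\[
|\tr M|+\int\{Q^+(g,g)-\nu_Ff\}\Psi_j'(f)\,dv .
\]
The first term accounts for the Jacobian of the flow. We integrate in time and let $j\to\infty$, using monotone convergence for the gain and loss terms separately. The loss term stays finite by the bound below, since $\Psi'(f)=\log(g/K)$ vanishes where $f>K$. As $\nu_F=\nu_g+\nu_{\zeta_K}$, the last integral becomes
\[
\int Q(g,g)\log\frac gK\,dv+\int\nu_{\zeta_K}\,g\log\frac Kg\,dv .
\]

The first term is at most $-\frac12D(g)$, by the usual symmetrization and the inequality $x\log(x/z)\ge x-z+(\sqrt x-\sqrt z)^2$. In the second term, the set $\{g\ge1/K\}$ contributes at most $2\log K\int\nu_F\,d\zeta_K$. On its complement, $g\log(K/g)\le CK^{-1/8}g^{3/4}$. Moreover $\int\jb v^\ga g^{3/4}dv\le C\|g\|_3^{3/4}$ by H\"older's inequality. This proves \eqref{H-ineq}.

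\smallskip\noindent
\underline{\it Step 4. Summation.} For $j\ge0$ let $I_j=\{t<T:j\le\CN(t)<j+1\}$ and $K_j=K_*^j$, and define $g(t)=g_{K_j}(t)$ on $I_j$. By \eqref{ent-as}, the length of $I_j$ and the values of $W$ on it are at most $Ce^{\La j}$. We take $K_*$ large in terms of $\ga$ and $\La$. Then \eqref{count}, \eqref{high} and \eqref{zeta} give $\|\zeta_{K_j}\|_0\le Ce^{-j/4}$ on the closure of $I_j$. They also give
\[
\int_{I_j}\int\nu_F\,d\zeta_{K_j}\,dt\le2e^{-j/4}+C\int_{I_j}\|(F^2-K_j)_+\|_0^{1/2}\,dt\le Ce^{-j/4}.
\]
So the last two error terms in \eqref{H-ineq} contribute at most $C(1+j)e^{-j/4}$ on $I_j$. By \eqref{HK}, passing from $K_j$ to $K_{j+1}$ at the end of $I_j$ raises the entropy by at most $Ce^{-j/4}$. These errors are summable, and $H_1(0)\le1$. Together with \eqref{HK}, this proves \eqref{ent-es}.
\end{proof}

\subsection{Constant deformations}

\begin{proposition}\label{heat-pro}
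If $M$ is constant, $\tr M=0$ and $M+M^T\ne0$, then $\sup_t\theta(t)=\infty$.
\end{proposition}

\begin{proof}
Suppose that $\theta$ is bounded. By \eqref{mom}, after a shift in time we may assume that all moments are bounded on $[0,\infty)$.

Let $-\la_0\le0$ be the smallest real part of an eigenvalue of $M$. There is a real solution of $\ell'=M^T\ell$ with $|\ell(t)|$ comparable to $e^{-\la_0t}$. If $\la_0>0$, Lemma \ref{slab-lem} gives $R(t)\ge c$ for $t\ge1$, while $|e^{sM}|\le e^{C|s|}$. If $\la_0=0$, it gives $R(t)\ge c/t$. In that case all eigenvalues are purely imaginary, because $\tr M=0$, and so $|e^{sM}|\le C(1+|s|)^2$. In both cases \eqref{ent-as} holds with $T=\infty$, and $\CN(t)\to\infty$.

Let $g$ be given by Proposition \ref{ent-pro}. Its mass tends to one and its entropy is bounded above. Comparison with a Maxwellian therefore shows that
\begin{equation}\label{th-low}
\liminf_{t\to\infty}\theta(t)>0 .
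\end{equation}

Let $q$ be a trace-free quadratic form. By \eqref{FH}, $\int b\,q(|u|\si)\,d\si=b_2q(u)$ with $b_2<1$. For $j\in\{0,\ga\}$, exchanging pre- and post-collisional velocities gives
\[
(1-b_2)\Big|\iint|u|^jq(u)gg_*\Big|=\Big|\iiint|u|^jb\,q(u)(gg_*-g'g_*')\Big|\le CD(g)^{1/2}.
\]
The last step uses the Cauchy--Schwarz inequality and the moment bounds. Replacing $g$ by $F$ costs at most $C\|F-g\|_0^{1/2}$. Since $F$ has mean zero,
\[
\int q\,dF=\frac12\iint q(u)\,dF\,dF_*,\qquad\int q\,dQ(F,F)=-\frac{1-b_2}{4}\iint|u|^\ga q(u)\,dF\,dF_* .
\]
So both quantities are $O(\eta(t))$, where $\eta=D(g)^{1/2}+e^{-\CN/8}$. By \eqref{ent-es}, the average of $\eta$ over $[0,T]$ tends to zero as $T\to\infty$.

Now take the trace-free form $q(v)=v\cdot Mv$. The form $Mv\cdot(M+M^T)v$ has trace $c_M=\frac12\tr(M+M^T)^2>0$. Splitting off its trace-free part, we get
\[
\frac{d}{dt}\int q\,dF=-\int Mv\cdot(M+M^T)v\,dF+\int q\,dQ(F,F)=-c_M\theta+O(\eta).
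\]
As $\int q\,dF$ is bounded, the average of $\theta$ over $[0,T]$ tends to zero. This contradicts \eqref{th-low}.
\end{proof}

\subsection{Deformations that tend to a simple shear}

\begin{proposition}\label{heat2-pro}
Suppose that $M(t)\to M_\infty$, where $M_\infty v=(e\cdot v)d$ with $|e|=1$, $d\ne0$ and $d\cdot e=0$. Suppose also that $\ell'=M^T\ell$ has a nonzero solution $\ell(t)=|\ell(t)|e$ with $\int_0^\infty|\ell|^{-\ga}dt=\infty$. Then $\sup_t\theta(t)=\infty$.
\end{proposition}

\begin{proof}
Suppose that $\theta$ is bounded. Then all moments are bounded for $t\ge1$. If $R(t_j)\ge c$ along a sequence $t_j\to\infty$, then a subsequence of $F(t_j+\cdot)$ converges weakly to a solution with matrix $M_\infty$. This solution has bounded temperature and is not a Dirac mass, which contradicts Proposition \ref{heat-pro}. Hence $R(t)\to0$.

Fix a large $T$. As $t\to\infty$, the number $\Delta=\CN(t+T)-\CN(t)$ tends to zero. Uniformly for $0\le s\le T$, we also have $|\ell(t+s)|/|\ell(t)|\to1$ and $\Phi_{t+s,t}\to I-sM_\infty$. For large $t$ it follows that
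\begin{equation}\label{stretch}
\int_0^T|\Phi_{t+s,t}u|^\ga\,ds\ge2^{-\ga}\int_0^T|u-s(e\cdot u)d|^\ga\,ds\ge cT^{1+\ga}|e\cdot u|^\ga,
\end{equation}
with $c$ independent of $T$.

Let $F^\flat=(\Phi_{t,t+T})_\#S_{t+T,t}F(t)$ be the part of $F(t)$ that does not collide during $[t,t+T]$. Then $\|F(t)-F^\flat\|_0\le\Delta$, and $F(t+s)\ge(\Phi_{t+s,t})_\#F^\flat$ for $0\le s\le T$. For large $t$, the set in \eqref{pairs} thus has measure at least $c_0/2$ under $F^\flat\otimes F^\flat$. By \eqref{stretch},
\[
\Delta\ge cT^{1+\ga}|\ell(t)|^{-\ga}/Z(t).
\]
The definition of $Z$ now gives
\[
Z(t+T)\le\Big(1-\frac\Delta4\Big)Z(t)+2T|\ell(t)|^{-\ga}\le Z(t)-\Big(\frac c4T^\ga-2\Big)T|\ell(t)|^{-\ga}.
\]
If $T$ was chosen large enough, then $Z(t+T)\le Z(t)-\int_t^{t+T}|\ell|^{-\ga}$ for all large $t$. Iterating this inequality makes $Z$ negative, which is impossible.
\end{proof}

\section{Large time behavior}\label{sec-lt}

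We consider \eqref{F-eq} and its rescaled form \eqref{G-eq} in two settings.
\begin{enumerate}
\item[(C)] $A$ is constant, $\tr A=0$, $A+A^T\ne0$, and $\al>0$ and $n\ge1$ are arbitrary.
\item[(V)] $\al=n=1$, and $A(t)$ is $C^1$ with bounded derivative. It tends to a matrix $A_\infty$ with $\tr A_\infty=0$ and $A_\infty+A_\infty^T\ne0$. Here $f_1$ and $\vho_0$ are formed with $A^\circ(t)$.
\end{enumerate}
The remainder $G_R=G-G^{(n)}$ satisfies $\FP G_R=0$ and
\begin{equation}\label{GR-eq}
\pa_\tau G_R+\CL G_R-\na\cdot(M\xi G_R)=Q(G_R,G_R)+Q(G^{(n)}-\mu,G_R)+Q(G_R,G^{(n)}-\mu)+E,
\end{equation}
where $E=-\pa_\tau G^{(n)}+\na\cdot(M\xi G^{(n)})+Q(G^{(n)},G^{(n)})$. By the definition of $\vho_j$,
\begin{equation}\label{a-exp}
a=\frac{\tr A}{3}-\sum_{j=1}^n\vho_{j-1}\vps^j+O(\|G_R\|_2).
\end{equation}
Insert \eqref{a-exp} and $d\vps/d\tau=\ga a\vps^2$ into $E$. In setting (C), the terms of order $\vps,\dots,\vps^n$ cancel by \eqref{rec}. In setting (V), the trace cancels in $M$, the term of order $\vps$ is $\na\cdot(A^\circ\xi\mu)-\CL f_1=0$, and $\pa_\tau G^{(1)}=O(\vps^2)$. In both settings, for $\vps\le1$ and all $N,k$,
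\begin{equation}\label{E-es}
\|E\|_{N,k}+|E|_{N,k}\le C(\vps^{n+1}+\vps\|G_R\|_2).
\end{equation}
Moreover $|d\vps/d\tau|\le C\vps^2$. So, on any interval $[\tau_0,\tau]$ where $\vps$ is small enough in terms of $\la$ and $n$,
\begin{equation}\label{slow}
\int_{\tau_0}^\tau e^{-\la(\tau-s)}\vps(s)^{n+1}\,ds\le C\vps(\tau)^{n+1}.
\end{equation}

\subsection{$L^1$ estimates}
We first show that a weak force allows $G$ to approach $\mu$ within a time that does not depend on the data.

\begin{lemma}\label{relax-lem}
Given $\eta>0$ and $k\ge0$, there is $T\ge1$ with the following property. Let $G$ solve \eqref{M-eq} on $[0,T+1]$ with $|M|\le1/T$, and let its temperature be identically one. Then $\|G(\tau)-\mu\|_k\le\eta$ for some $\tau\in[1,T+1]$.
\end{lemma}

\begin{proof}
On $[1,T+1]$ all moments are bounded by \eqref{mom}, independently of $G$ and $T$. Since the temperature is one, H\"older's inequality gives $R\ge c$. Thus $G(1+\cdot)$ satisfies \eqref{ent-as} on $[0,T)$, with $\La$ independent of $G$ and $T$. By Proposition \ref{ent-pro}, there are a time $\tau\in[1+T/2,1+T]$ and a function $0\le g\le G(\tau)$ such that
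\[
\|G(\tau)-g\|_0\le Ce^{-cT},\qquad\int g\log g\le C,\qquad D(g)\le C/T .
\]
By Lemma \ref{comp-lem}, any sequence of such functions with $T\to\infty$ converges to $\mu$ in $L^1$. Interpolation with the higher moments completes the proof.
\end{proof}

\begin{proposition}\label{L1-pro}
Let $k>2$. There are $\vps_*,\la,C>0$, depending only on $b,\ga,n,k$ and $\sup(|A|+|A'|)$, such that if $\vps\le\vps_*$ on $[\tau_0,\tau_1]$, then
\[
\|G_R(\tau)\|_k\le C\big(\vps(\tau)^{n+1}+e^{-\la(\tau-\tau_0)}\big),\qquad\tau_0+1\le\tau\le\tau_1 .
\]
\end{proposition}

\begin{proof}
By \eqref{bil} and \eqref{E-es}, the right side $S$ of \eqref{GR-eq} satisfies
\[
\|S\|_k\le C(\|G_R\|_k+\vps)\|G_R\|_{k+\ga}+C\vps^{n+1}.
\]
Hence there is $\eta_0>0$ such that Lemma \ref{lin-lem} applies as long as $\|G_R\|_k\le\eta_0$ and $\vps_*$ is small.

Let $\eta\ll\eta_0$, take $T$ from Lemma \ref{relax-lem}, and decrease $\vps_*$ so that $|M|\le1/T$. For $\tau\le\tau_0+T+1$ the assertion follows from \eqref{mom}. If $\tau_1$ is larger, then $\|G_R(\tau_2)\|_k\le\eta+C\vps_*$ for some $\tau_2\in[\tau_0+1,\tau_0+T+1]$. Lemma \ref{lin-lem} and \eqref{slow} give
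\[
\|G_R(\tau)\|_k\le C(\eta+\vps_*)e^{-\la(\tau-\tau_2)}+C\vps(\tau)^{n+1}
\]
for $\tau\ge\tau_2$, as long as the left side stays below $\eta_0$. The right side is less than $\eta_0/2$ if $\eta$ and $\vps_*$ are small. The left side is continuous in $\tau$, as one sees by pulling back along the flow. So the estimate holds up to $\tau_1$.
\end{proof}

Put $y=1/\vps$, and apply Proposition \ref{L1-pro} with $k=3$. By \eqref{G-eq} and \eqref{a-exp}, on any interval $[\tau_0,\tau_1]$ where $\vps\le\vps_*$,
\begin{equation}\label{y-eq}
\frac{dy}{d\tau}=\ga\vho_0\vps-\frac\ga3\tr A+O(\vps^2)+O(e^{-\la(\tau-\tau_0)}).
\end{equation}
For $\tau\le\tau_0+1$ this follows simply from $|a|\le|A|$. Let $C_0$ bound the integral of the last term.

\begin{proposition}\label{abs-pro}
If $\sup_t\theta(t)=\infty$, then $\vps\to0$ and $\|G_R\|_k=O(\vps^{n+1})$ as $t\to\infty$, for every $k$.
\end{proposition}

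\begin{proof}
We have $\limsup y=\infty$, and $\vho_0\ge c$ at late times. Let $y_*$ be large, and suppose that $\liminf y<y_*$. Then there are arbitrarily late intervals on which $y$ goes from $y_*+C_0+1$ down to $y_*$ while staying between these values. Since $y_*$ is large and $\tr A\to0$, the first three terms on the right of \eqref{y-eq} have a nonnegative sum on such an interval, if it is late enough. So $y$ decreases by at most $C_0$ there, a contradiction.

Hence $y\to\infty$, and $\tau\to\infty$. Since $y\le C(1+\tau)$ by \eqref{G-eq}, we have $e^{-\la\tau}=O(\vps^{n+1})$. Proposition \ref{L1-pro} gives the assertion.
\end{proof}

\subsection{$L^\infty$ estimates}

\begin{proposition}\label{Linf-pro}
In setting {\rm(C)}, let $\sup_t\theta(t)=\infty$, $N\ge1$ and $|F_0|_{N,8}<\infty$. Then $|G_R|_{N,k}=O(\vps^{n+1})$ as $t\to\infty$, for every $k$.
\end{proposition}

\begin{proof}
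All the norms below are locally bounded in time by Lemma \ref{reg-lem}.

\smallskip\noindent
\underline{\it Step 1. Derivatives in $L^1$.} We show by induction on $j\le N$ that $\|G_R\|_{j,k}=O(\vps^{n+1})$ for all $k$. The case $j=0$ is Proposition \ref{abs-pro}. For $j\ge1$ let $h=(\pa^\vth G_R)_{|\vth|=j}$. Integration by parts gives $\FP h=0$. Differentiating \eqref{GR-eq}, we find $\pa_\tau h+\CL h-\na\cdot(M\xi h)=S$ with
\[
\|S\|_k\le C\big(|M|+\|G-\mu\|_{k+\ga}\big)\|h\|_{k+\ga}+C\vps^{n+1}.
\]
The first term comes from the commutator with the drift and from $Q(G-\mu,h)+Q(h,G-\mu)$. All other terms contain only lower derivatives of $G_R$, or $E$. The coefficient of $\|h\|_{k+\ga}$ tends to zero, so Lemma \ref{lin-lem} and \eqref{slow} complete the induction.

\smallskip\noindent
\underline{\it Step 2. Derivatives in $L^\infty$.} We rewrite \eqref{GR-eq} as
\[
\pa_\tau G_R-\na\cdot(M\xi G_R)+\nu_GG_R=Q^+(2G^{(n)}+G_R,G_R)-\nu_{G_R}G^{(n)}+E,
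\]
where $\nu_G\ge R/2\ge c$ at late times. We argue again by induction on $j=0,\dots,N$, and apply $\pa^\vth$ with $|\vth|\le j$.

In each gain term, one argument is a derivative of $G_R$ of order at most $j$. The other can be taken to be a derivative of $G^{(n)}$, or a derivative of $G_R$ of order at most $N-1$. By Step 1 this second argument is bounded in $\|\cdot\|_{1,k}$. For every $\de>0$,
\[
\||\cdot|^{\ga-2}*f\|_{L^\infty}\le\de\|f\|_{L^\infty}+C_\de\|f\|_0 .
\]
So \eqref{carl} and Step 1 bound the gain terms in $|\cdot|_{0,k}$ by $C\de|G_R|_{j,k}+C_\de\vps^{n+1}$.

The terms with a derivative on $\nu_G$ are at most $C|G_R|_{j-1,k+\ga}=O(\vps^{n+1})$, by the induction hypothesis. The derivatives of $\nu_{G_R}G^{(n)}$ and of $E$ are $O(\vps^{n+1})$ by Step 1 and \eqref{E-es}. The commutator with the drift is at most $C\vps|G_R|_{j,k}$. For large $\tau_0$, Duhamel's formula therefore gives
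\[
|G_R(\tau)|_{j,k}\le Ce^{-c(\tau-\tau_0)}|G_R(\tau_0)|_{j,k}+\int_{\tau_0}^\tau e^{-c(\tau-s)}\big\{C(\de+\vps)|G_R|_{j,k}+C_\de\vps^{n+1}\big\}\,ds .
\]
Take $\de$ small, and apply Gronwall's inequality and \eqref{slow}.
\end{proof}

\subsection{Proof of Theorem \ref{mth}}
Existence and uniqueness follow from Proposition \ref{ex-pro}. The temperature is unbounded by Proposition \ref{heat-pro}. Hence Proposition \ref{abs-pro} applies, and \eqref{a-exp} gives
\[
\frac{d}{dt}\beta^\ga=-\frac{\ga\al^2a}{\vps}=\ga\al^2\sum_{j=0}^{n-1}\vho_j\vps^j+O(\vps^n).
\]
With $n=1$ we first get $\beta^\ga\sim\ga\vho_0\al^2t$, and then $\beta^\ga=\ga\vho_0\al^2t+O(\log t)$. Therefore $\vps=(\ga\vho_0\al t)^{-1}+O(t^{-2}\log t)$. Inserting this into the formula with $n=2$ and integrating gives \eqref{temp}. This proves (i).

Parts (ii) and (iii) follow from Propositions \ref{abs-pro} and \ref{Linf-pro} for large $t$. On bounded intervals they follow from \eqref{mom} and Lemma \ref{reg-lem}.

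For (iv), note that $y(0)=1/\al$. As long as $\vps\le2\al$ and $\al$ is small, \eqref{y-eq} gives $y\ge1/\al-C_0>1/(2\al)$. Hence $\vps\le2\al$ and $\tau\ge t/2$ for all $t$, and Proposition \ref{L1-pro} gives the second estimate. Since $\beta^\ga=\al y$ and $\vps\,d\tau=\al\,dt$, integration of \eqref{y-eq} gives
\[
|\beta^\ga(t)-1-\ga\vho_0\al^2t|\le C\al+C\al^2\int_0^t\vps\,ds .
\]
For small $\al$ this implies $\beta^\ga\ge\frac12(1+\ga\vho_0\al^2t)$. Inserting this bound into the integral proves the first estimate. \qed

\subsection{Proof of Theorem \ref{hth}}
We change variables to
\[
s=\int_0^t(1+t')^p\,dt',\qquad w=\varkappa(t)v,\qquad\varkappa^\ga=\frac{\rho}{(1+t)^p}.
\]
This leaves $G$ unchanged. It turns \eqref{L-eq} into \eqref{F-eq} with $\al=1$ and
\[
A(s)=(1+t)^{-p}\Big(L(t)-\frac{\varkappa'(t)}{\varkappa(t)}I\Big).
\]
Existence and uniqueness follow from Proposition \ref{ex-pro}. The explicit formulas for $L$ show that (V) holds with $A_\infty=L_\infty$. They also show that $s\tr A(s)\to\si_*$, where $\si_*$ equals $0$, $1+3/\ga$ and $3/(2\ga)$ in cases (a), (b) and (c), respectively.

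Write $L_\infty v=(e\cdot v)d$ with $|e|=1$. Then $d\cdot e=0$, because $L_\infty$ is nilpotent. In each case $L_\infty L(t)=0$, that is, $L(t)^Te=0$. Hence $\ell=e/\varkappa$ solves $d\ell/ds=A^T\ell$, and
\[
\int_0^\infty|\ell|^{-\ga}\,ds=\int_0^\infty\rho\,dt=\infty .
\]
Propositions \ref{heat2-pro} and \ref{abs-pro} now show that $y=(\varkappa\beta)^\ga$ tends to infinity and that $\|G_R\|_k=O(y^{-2})$. By \eqref{a-exp},
\[
\frac{dy}{ds}+\frac\ga3(\tr A)\,y=\ga\vho_0[A^\circ(s)]+O(1/y)\to\ga\vho_0[L_\infty].
\]
An integrating factor and l'H\^opital's rule give $y/s\to\ga\vho_0/(1+\ga\si_*/3)$. Returning to the variable $t$, we obtain the three limits. Finally, $A^\circ/y=L^\circ/(\rho\beta^\ga)$ and $y\ge ct^{1+p}$ for $t\ge1$, which gives the estimate for $G$. \qed

\section{Appendix}\label{sec-app}

We begin with Povzner's inequality and its consequences.

\begin{lemma}
There are constants $\kappa_k$, with $\kappa_2=1$ and $\kappa_k<1$ for $k>2$, such that
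\begin{equation}\label{pov}
\int b\,(\jb{v'}^k+\jb{v_*'}^k)\,d\si\le\kappa_k(\jb v^2+\jb{v_*}^2)^{k/2}.
\end{equation}
For signed measures $f,g$ and $k\ge2$,
\begin{equation}\label{bil}
\|Q(f,g)\|_k\le C(\|f\|_{k+\ga}\|g\|_k+\|f\|_k\|g\|_{k+\ga}),\qquad\|Q(f,g)\|_\ga\le C\|f\|_2\|g\|_2 .
\end{equation}
For a probability measure $F$, a signed measure $h$ and $k>2$,
\begin{align}
\int\jb v^k\,dQ(F,F)&\le-c\|F\|_{k+\ga}+C\|F\|_2\|F\|_k,\label{pov2}\\
\|2Q^+(F,h)-\nu_hF\|_k-\|\nu_Fh\|_k&\le-c\|h\|_{k+\ga}+C\|F\|_{k+\ga}\|h\|_k,\label{pov3}\\
\|2Q^+(F,h)-\nu_hF\|_2-\|\nu_Fh\|_2&\le C\|F\|_{2+\ga}\|h\|_\ga .\label{pov4}
\end{align}
\end{lemma}

\begin{proof}
Let $X=\jb v^2+\jb{v_*}^2$ and $z=|u|(v+v_*)/X$, so that $|z|\le1$. Then $\jb{v'}^2=\frac X2(1+\si\cdot z)$ and $\jb{v_*'}^2=\frac X2(1-\si\cdot z)$. Since $b$ is bounded, there is $\eta>0$, independent of $u$ and $z$, such that half of its mass lies in $\{|\si\cdot z|\le1-\eta\}$. This gives \eqref{pov}.

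The other estimates follow from \eqref{pov} and the elementary bounds
\begin{gather*}
X^{k/2}\le\jb v^k+\jb{v_*}^k+C(\jb v^{k-1}\jb{v_*}+\jb v\jb{v_*}^{k-1}),\\
\jb v^\ga-\jb{v_*}^\ga\le|u|^\ga\le\min\{\jb v^\ga+\jb{v_*}^\ga,\ \jb v^\ga\jb{v_*}^\ga\}.
\end{gather*}
For \eqref{pov3} and \eqref{pov4}, note that the left side is at most the integral of $|u|^\ga(\kappa_kX^{k/2}+\jb{v_*}^k-\jb v^k)$ against $|h|(dv)F(dv_*)$.
\end{proof}

We have not assumed that $b$ is positive, so we comment on the equality case of the $H$-theorem. By the Funk--Hecke formula, a spherical harmonic $Y_l$ of degree $l\ge1$ satisfies
\begin{equation}\label{FH}
\int b(\om\cdot\si)Y_l(\si)\,d\si=b_lY_l(\om),\qquad b_l=\int b(\om\cdot\si)P_l(\om\cdot\si)\,d\si<1,
\end{equation}
where $P_l$ is the Legendre polynomial. So an integrable function on $\S^2$ that is fixed by this averaging is constant. Apply this to $\si\mapsto g(x+r\si)g(x-r\si)$ for almost every $x$ and $r$. It shows that $b\,(gg_*-g'g_*')=0$ a.e.\ implies $gg_*=g'g_*'$ a.e. A nonzero $g\ge0$ of finite mass and energy with this property is a Maxwellian \cite{Vi}.

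The same argument, with sums in place of products, identifies the kernel of $\CL$ in $L^2(\mu^{-1}d\xi)$ with the range of $\FP$. Write
\[
\CL=\nu-\CK,\qquad\nu=\nu_\mu\ge c\jb\xi^\ga,\qquad\CK h=2Q^+(h,\mu)-\nu_h\mu .
\]
By Grad's theorem \cite{Gr}, $\CK$ is compact on this space under the cutoff condition. Hence $\CL$ is self-adjoint and nonnegative there, and it has a spectral gap.

For the next lemma we use the following theorem of Lions \cite{Li}; see also \cite[Section 3]{MV}. If the collision kernel is the product of a function in $C_c^\infty(0,\infty)$ of $|u|$ and a function in $C_c^\infty(-1,1)$ of $u\cdot\si/|u|$, then $\|Q^+(f,g)\|_{H^1}\le C\|f\|_{L^1}\|g\|_{L^2}$.

\begin{lemma}\label{comp-lem}
Let $g_j\ge0$ have bounded moments of every order, and let $\int g_j\log g_j\le C$. Suppose that $\int(1,\xi,|\xi|^2)g_j\,d\xi\to(1,0,3)$ and $D(g_j)\to0$. Then $g_j\to\mu$ in $L^1$.
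\end{lemma}

\begin{proof}
By the Dunford--Pettis theorem, a subsequence converges weakly in $L^1$ to some $g$. Then $g_j\otimes g_j$ converges weakly to $g\otimes g$. By the Cauchy--Schwarz inequality,
\[
\iiint|u|^\ga b\,|g_jg_{j*}-g_j'g_{j*}'|\le CD(g_j)^{1/2}\to0 .
\]
Hence $b\,(gg_*-g'g_*')=0$, and so $g=\mu$. The same bound gives $\nu_{g_j}g_j-Q^+(g_j,g_j)\to0$ in $L^1$.

The sequence $Q^+(g_j,g_j)$ is precompact in $L^1$. Indeed, it is tight, and it changes by a uniformly small amount in $L^1$ if we truncate $g_j$ at a large height and approximate the kernel by one as in the theorem of Lions. After these changes it is bounded in $H^1$. Since $\nu_{g_j}\to\nu>0$ locally uniformly and $g_j$ is tight, $g_j$ is precompact in $L^1$ as well.
\end{proof}

The last lemma allows a small drift in the linearized equation without any regularity of the solution.

\begin{lemma}\label{lin-lem}
Let $k>2$. There are $\de,\la,C>0$ with the following property. Let $h(\tau)$, $\tau_0\le\tau\le\tau_1$, be signed measures with bounded moments of every order, such that $\FP h=0$ and
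\[
\pa_\tau h+\CL h-\na\cdot(M\xi h)=S,\qquad|M|\le\de,\qquad\|S\|_k\le\de\|h\|_{k+\ga}+\phi(\tau).
\]
Then
\begin{equation}\label{lin-es}
\|h(\tau)\|_k\le Ce^{-\la(\tau-\tau_0)}\|h(\tau_0)\|_k+C\int_{\tau_0}^\tau e^{-\la(\tau-s)}\phi(s)\,ds .
\end{equation}
The same holds for a finite family of measures $h$, with the norms summed. Moreover, $\CL$ is a bijection of the space of Schwartz functions $\psi$ with $\FP\psi=0$.
\end{lemma}

\begin{proof}
\underline{\it Step 1. Splitting.} Let $\de_w$ be the Dirac mass at $w$, and fix $\kappa\in(\kappa_k,1)$. By \eqref{pov},
\[
\|\CK\de_w\|_k\le\int|w-v_*|^\ga\big\{\kappa_k(\jb w^2+\jb{v_*}^2)^{k/2}+\jb{v_*}^k\big\}\mu(v_*)\,dv_* .
\]
For large $|w|$ this is at most $\kappa\nu(w)\jb w^k$. The measure $Q^+(\de_w,\mu)$ is a translate of $Q^+(\de_0,\mu(\cdot+w))$, which is a function by Proposition \ref{gain-pro}. So $w\mapsto\CK\de_w$ is continuous with values in $L^1(\jb\xi^kd\xi)$.

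Choose finitely many continuous functions $\chi_i\ge0$ with small supports, such that $\sum\chi_i\le1$, with equality on a large ball. Choose $\psi_i\in C_c^\infty$ close to $\CK\de_w$ for $w$ in the support of $\chi_i$. Then the operator $\CK_0h=\sum_i(\int\chi_i\,dh)\psi_i$ satisfies
\begin{equation}\label{split}
\|(\CK-\CK_0)h\|_k\le\kappa\|\nu h\|_k
\end{equation}
for Dirac masses, and hence for all measures $h$.

Write $h=h_1+h_2$, where $h_2$ solves the Volterra equation
\[
h_2(\tau)=\int_{\tau_0}^\tau e^{-(\tau-s)\CL}\CK_0(h-h_2)(s)\,ds
\]
in $L^2(\mu^{-1}d\xi)$. Then $h_1(\tau_0)=h(\tau_0)$ and
\begin{equation}\label{h1-eq}
\pa_\tau h_1+\nu h_1-\na\cdot(M\xi h_1)=(\CK-\CK_0)h_1+\na\cdot(M\xi h_2)+S .
\end{equation}

\smallskip\noindent
\underline{\it Step 2. The case $M=0$.} The spectral gap gives $\|e^{-\tau\CL}(I-\FP)\psi_i\|_{k+1}\le Ce^{-\la_1\tau}$ for some $\la_1>0$. Also $\FP h_2=-\FP h_1$. Therefore
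\begin{equation}\label{h2-es}
\|h_2\|_{k+1}\le C(\|h_1\|_k+z),\qquad z(\tau)=\int_{\tau_0}^\tau e^{-\la_1(\tau-s)}\|h_1(s)\|_k\,ds .
\end{equation}
For small $\de$, we get from \eqref{kato}, \eqref{split} and \eqref{h1-eq} that
\begin{equation}\label{h1-es}
\frac{d}{d\tau}\|h_1\|_k\le-c\|h_1\|_k+C\de z+\phi .
\end{equation}
Since $z'=\|h_1\|_k-\la_1z$, the function $X=\|h_1\|_k+\frac c2z$ satisfies $X'\le-\la X+\phi$. As $\|h\|_k\le CX$, this proves \eqref{lin-es} when $M=0$.

\smallskip\noindent
\underline{\it Step 3. Derivatives.} Let $\psi\in(I-\FP)C_c^\infty$ and $f(\tau)=e^{-\tau\CL}\psi$. Then $\FP\pa^\vth f=0$. By the Leibniz rule, $(\pa_\tau+\CL)\pa^\vth f$ is a sum of collision terms between derivatives of $\mu$ and lower derivatives of $f$. Apply Step 2 and \eqref{bil} inductively, first to difference quotients. This gives
\begin{equation}\label{sg-es}
\|e^{-\tau\CL}\psi\|_{N,k'}\le Ce^{-\la\tau}\|\psi\|_{N,k'+N}
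\end{equation}
for all $N$ and $k'>2$, with $C$ and $\la$ depending on $N$ and $k'$. So the map $\psi\mapsto\int_0^\infty e^{-\tau\CL}\psi\,d\tau$ is continuous in the Schwartz topology. It extends by density to a right inverse of $\CL$ on the Schwartz functions with $\FP\psi=0$. Injectivity follows by applying Step 2 to a stationary solution.

\smallskip\noindent
\underline{\it Step 4. General $M$.} By \eqref{sg-es}, after decreasing $\la_1$, the bound \eqref{h2-es} also holds for $\|h_2\|_{1,k+1}$. Hence $\|\na\cdot(M\xi h_2)\|_k\le C\de(\|h_1\|_k+z)$. The drift acting on $h_1$ contributes at most $k\de\|h_1\|_k$ in \eqref{kato}. So \eqref{h1-es} still holds for small $\de$, and we conclude as in Step 2. For a finite family, sum these inequalities.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} F. Abrahamsson, Strong $L^1$ convergence to equilibrium without entropy conditions for the Boltzmann equation. {\it Comm. Partial Differential Equations} {\bf 24} (1999), 1501--1535.

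\bibitem{BNV} A. Bobylev, A. Nota and J. J. L. Vel\'azquez, Self-similar asymptotics for a modified Maxwell--Boltzmann equation in systems subject to deformations. {\it Comm. Math. Phys.} {\bf 380} (2020), 409--448.

\bibitem{Caf} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation. {\it Comm. Pure Appl. Math.} {\bf 33} (1980), 651--666.

\bibitem{Car} T. Carleman, Sur la th\'eorie de l'\'equation int\'egrodiff\'erentielle de Boltzmann. {\it Acta Math.} {\bf 60} (1933), 91--146.

\bibitem{Ce} C. Cercignani, Existence of homoenergetic affine flows for the Boltzmann equation. {\it Arch. Ration. Mech. Anal.} {\bf 105} (1989), 377--387.

\bibitem{DL21} R.-J. Duan and S.-Q. Liu, The Boltzmann equation for uniform shear flow. {\it Arch. Ration. Mech. Anal.} {\bf 242} (2021), 1947--2002.

\bibitem{DL} R.-J. Duan and S.-Q. Liu, Uniform shear flow via the Boltzmann equation with hard potentials. arXiv:2210.12340.

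\bibitem{Ga} V. S. Galkin, On a class of solutions of Grad's moment equation. {\it PMM} {\bf 22} (1958), 386--389.

\bibitem{GS} V. Garz\'o and A. Santos, {\it Kinetic Theory of Gases in Shear Flows. Nonlinear Transport}. Kluwer, Dordrecht, 2003.

\bibitem{Gr} H. Grad, Asymptotic theory of the Boltzmann equation, II. In {\it Rarefied Gas Dynamics}, Vol. I, Academic Press, New York, 1963, 26--59.

\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem. {\it M\'em. Soc. Math. Fr.} {\bf 153} (2017).

\bibitem{JNV1} R. D. James, A. Nota and J. J. L. Vel\'azquez, Self-similar profiles for homoenergetic solutions of the Boltzmann equation: particle velocity distribution and entropy. {\it Arch. Ration. Mech. Anal.} {\bf 231} (2019), 787--843.

\bibitem{JNV2} R. D. James, A. Nota and J. J. L. Vel\'azquez, Long-time asymptotics for homoenergetic solutions of the Boltzmann equation: collision-dominated case. {\it J. Nonlinear Sci.} {\bf 29} (2019), 1943--1973.

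\bibitem{Ke} B. Kepka, Longtime behavior of homoenergetic solutions in the collision dominated regime for hard potentials. {\it Pure Appl. Anal.} {\bf 6} (2024), 415--454.

\bibitem{Li} P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications, I. {\it J. Math. Kyoto Univ.} {\bf 34} (1994), 391--427.

\bibitem{LPZ} S.-Q. Liu, H.-R. Peng and J.-T. Zou, Boltzmann equations with dilatation and shear: global well-posedness and stability. arXiv:2611.07340.

\bibitem{LM1} X. Lu and C. Mouhot, On measure solutions of the Boltzmann equation, part I: moment production and stability estimates. {\it J. Differential Equations} {\bf 252} (2012), 3305--3363.

\bibitem{LM2} X. Lu and C. Mouhot, On measure solutions of the Boltzmann equation, part II: rate of convergence to equilibrium. arXiv:1306.0764.

\bibitem{MT} K. Matthies and F. Theil, Rescaled objective solutions of Fokker--Planck and Boltzmann equations. {\it SIAM J. Math. Anal.} {\bf 51} (2019), 1321--1348.

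\bibitem{MW} S. Mischler and B. Wennberg, On the spatially homogeneous Boltzmann equation. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 16} (1999), 467--501.

\bibitem{MV} C. Mouhot and C. Villani, Regularity theory for the spatially homogeneous Boltzmann equation with cut-off. {\it Arch. Ration. Mech. Anal.} {\bf 173} (2004), 169--212.

\bibitem{NV} A. Nota and J. J. L. Vel\'azquez, Non Maxwellian long-time asymptotics for homoenergetic Boltzmann flows under strong shear. arXiv:2605.27695.

\bibitem{Tr} C. Truesdell, On the pressures and flux of energy in a gas according to Maxwell's kinetic theory, II. {\it J. Rational Mech. Anal.} {\bf 5} (1956), 55--128.

\bibitem{Vi} C. Villani, A review of mathematical topics in collisional kinetic theory. In {\it Handbook of Mathematical Fluid Dynamics}, Vol. I, North-Holland, Amsterdam, 2002, 71--305.

\end{thebibliography}

\end{document}
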